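\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{{\rm sd}}
\newcommand{\col}{{\rm col}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}

\begin{document}
\title[Cohen--Macaulay cubical complexes]
{Barycentric subdivisions of Cohen--Macaulay cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barycentric subdivision of every $n$-dimensional Cohen--Macaulay cubical complex, and in particular of every cubical sphere or ball, is shown to have a real-rooted $h$-polynomial, interlaced by the Eulerian polynomial of type $B_n$. This removes the shellability assumption from a theorem of Athanasiadis. The proof does not require the cubical $h$-vector to be nonnegative. That property, the subject of a question of Adin, is established separately for complexes which are Cohen--Macaulay in characteristic two and have no self-crossing hyperplane.
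\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A recurring theme in face enumeration is that results first proved for shellable complexes turn out to depend only on the Cohen--Macaulay property, and hence only on the topology of the underlying space \cite{StaCCA}. This paper shows that real-rootedness for barycentric subdivisions of cubical complexes is a result of this kind.

Brenti and Welker \cite{BW08} proved that the barycentric subdivision of a Cohen--Macaulay simplicial complex has a real-rooted $h$-polynomial (definitions are given in Section~\ref{sec:enu}). They asked whether boundary complexes of convex polytopes share this property, and the question was extended to lower Eulerian Cohen--Macaulay posets in \cite[Question~5.2]{AK23}. Faustini, Ferroni and Piazza \cite{FFP26} recently answered both questions in the negative, so some restriction on the cells is necessary.

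For complexes whose cells are cubes, Hlavacek and Solus \cite{HS21} proved real-rootedness in the presence of a special kind of shelling. Athanasiadis \cite{Ath21} proved it for all shellable cubical complexes and, more generally, whenever the cubical $h$-vector of Adin \cite{Ad96} is nonnegative. Br\"and\'en and Saud Maia Leite \cite{BS24} extended the latter result to $r$-cubical and other posets, again assuming a nonnegative $h$-vector. These theorems do not yield the cubical analogue of the result of \cite{BW08}. Indeed, whether Cohen--Macaulay cubical complexes have nonnegative cubical $h$-vectors was asked in 1996 \cite[Question~1]{Ad96} and, to our knowledge, is still unknown, even for spheres. Our main result proves the cubical analogue unconditionally.

\begin{theorem} \label{thm:main}
Let $\lL$ be an $n$-dimensional cubical complex which is Cohen--Macaulay over some field. Then $h(\sd(\lL),x)$ is real-rooted and interlaced by the Eulerian polynomial $B_n(x)$. In particular, this holds for every cubical complex homeomorphic to a sphere or a ball.
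\end{theorem}

The starting point of the proof is the formula
\begin{equation} \label{eq:trans}
h(\sd(\lL),x) \ = \ \sum_{k=0}^{n+1} h_k(\lL)\, p^B_{n,k}(x)
\end{equation}
of \cite{Ath21}, in which the $h_k(\lL)$ are the entries of the cubical $h$-vector and each $p^B_{n,k}(x)$ is interlaced by $B_n(x)$. Since the $h_k(\lL)$ might be negative, the usual argument with interlacing sequences is not available. We determine instead the sign of (\ref{eq:trans}) at each root of $B_n(x)$. The known inequalities $h_k(\lL) + h_{k+1}(\lL) \ge 0$, together with the nonnegativity of the first two and the last two entries, are not enough for this purpose (see Section~\ref{sec:rem}). Section~\ref{sec:ineq} supplies two more inequalities, one of them by a homological argument. Section~\ref{sec:trans} shows that the enlarged list suffices, by estimating the values of the $p^B_{n,k}(x)$ at the roots of $B_n(x)$.

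Our second result is a partial answer to Adin's question itself. Consider the equivalence relation on the edges of $\lL$ generated by declaring opposite edges of each square to be equivalent. Its classes correspond to what are usually called the hyperplanes of $\lL$. We say that $\lL$ has \emph{no self-crossing} if two adjacent edges of a square are never equivalent. For instance, all subcomplexes of a cube, or of the tiling of $\RR^N$ by unit cubes, have this property.

\begin{theorem} \label{thm:adin}
If a cubical complex has no self-crossing and is Cohen--Macaulay over a field of characteristic two, then its cubical $h$-vector is nonnegative.
\end{theorem}

This is proved in Section~\ref{sec:adin} and is not used in the proof of Theorem~\ref{thm:main}. Both theorems hold for cubical regular cell complexes, so the intersection of two faces need not be a face.

\section{Face enumeration of Cohen--Macaulay cubical complexes}
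\label{sec:enu}

This section fixes notation and states the known results which will be used. Undefined terminology can be found in \cite{StaCCA}. All complexes are finite.

\subsection{Cubical complexes}

A \emph{cubical complex} is a regular cell complex $\lL$, with the empty face included, in which the face poset of every nonempty cell is that of a cube. Suppose that $\lL$ has dimension $n$, let $f_j$ be the number of its $j$-dimensional faces and set $f(z) = \sum_{j=0}^n f_j z^j$. The (normalized) \emph{cubical $h$-vector} $(h_0,h_1,\dots,h_{n+1})$ of $\lL$ is determined by $h_0 = 1$ and
\begin{equation} \label{eq:def}
f(z) \ = \ \sum_{k=0}^n \, (h_k + h_{k+1})\, z^k (z+2)^{n-k};
\end{equation}
see \cite{Ad96} and \cite[Section~3]{Ath21}. We write $h_k(\lL)$ when the complex needs to be specified. A single cube has cubical $h$-vector $(1,0,\dots,0)$. For $n \ge 1$, the constant and linear terms of (\ref{eq:def}) give
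\begin{equation} \label{eq:h12}
2^n h_1 = f_0 - 2^n, \qquad 2^n h_2 = 2f_1 - (n+1) f_0 + 2^n,
\end{equation}
and substitution gives
\begin{equation} \label{eq:values}
\begin{gathered}
f(-1) = 1 + (-1)^n h_{n+1}, \qquad f(-2) = (-2)^n (h_n + h_{n+1}), \\
f(-4) = (-2)^n \Big( 1 + \frac{3}{2} \sum_{k=1}^n 2^k h_k + 2^n h_{n+1} \Big).
\end{gathered}
\end{equation}

\subsection{Barycentric subdivision and interlacing}
\label{sec:sd}

The \emph{barycentric subdivision} $\sd(\lL)$ is the simplicial complex of chains of nonempty faces of $\lL$. Its $h$-polynomial is
\[ h(\sd(\lL),x) \ = \ \sum_{F \in \sd(\lL)} x^{|F|} (1-x)^{n+1-|F|}. \]
The Eulerian polynomial $B_n(x)$ and the polynomials $p^B_{n,k}(x)$, for $1 \le k \le n$, are given by
\begin{equation} \label{eq:series}
\begin{aligned}
\frac{B_n(x)}{(1-x)^{n+1}} &= \sum_{m \ge 0} (2m+1)^n x^m, \\
\frac{p^B_{n,k}(x)}{(1-x)^{n+1}} &= \sum_{m \ge 0} 4m (2m-1)^{k-1} (2m+1)^{n-k} x^m .
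\end{aligned}
\end{equation}
One also sets $p^B_{n,0}(x) = B_n(x)$ and $p^B_{n,n+1}(x) = xB_n(x)$. The polynomial $B_n(x)$ is monic and palindromic of degree $n$.

A real-rooted polynomial with roots $\alpha_1 \ge \alpha_2 \ge \cdots$ \emph{interlaces} one with roots $\beta_1 \ge \beta_2 \ge \cdots$ if $\cdots \le \alpha_2 \le \beta_2 \le \alpha_1 \le \beta_1 \le 0$. The next statement collects \cite[Theorem~3.2]{Ath21}, parts of \cite[Proposition~3.3]{Ath21} and a fact established in the proof of \cite[Corollary~3.5]{Ath21}.

\begin{proposition} \label{prop:known} {\rm (\cite{Ath21})}
Equation~{\rm (\ref{eq:trans})} holds for every $n$-dimensional cubical complex. Each $p^B_{n,k}(x)$ has nonnegative coefficients, is real-rooted and is interlaced by $B_n(x)$. Its degree is $n$ for $k \le n$, and $p^B_{n,n+1-k}(x) = x^{n+1} p^B_{n,k}(1/x)$ for all $k$.
\end{proposition}

\subsection{The Cohen--Macaulay property}
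\label{sec:cm}

We call $\lL$ \emph{Cohen--Macaulay} over a field $\KK$ if $\sd(\lL)$ is. This holds for shellable complexes and for all spheres and balls. It is unaffected by field extensions, so we always take $\KK$ to be infinite. Let $\lL$ be Cohen--Macaulay of dimension $n$. Then $\lL$ is pure, and any two facets are connected by a sequence of facets in which consecutive ones share an $(n-1)$-dimensional face.

For $\sigma \in \lL$, let $\lL_\sigma$ be the poset of faces containing $\sigma$. If $\sigma \ne \varnothing$, this is a simplicial poset, and it is Cohen--Macaulay because the order complex of $\lL_\sigma \smallsetminus \{\sigma\}$ is a link in $\sd(\lL)$. Let $C(\lL)$ be the augmented cellular chain complex of $\lL$ over $\KK$. For a set $X$ of faces which is closed under passing to larger faces, let $C(X)$ be the quotient of $C(\lL)$ by the span of the faces not in $X$. Up to signs and a shift of degrees, $C(\lL_\sigma)$ is the augmented chain complex of the regular cell complex with face poset $\lL_\sigma$. Therefore,
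\begin{equation} \label{eq:cm}
H_j (C(\lL_\sigma)) = 0 \qquad \text{for all $\sigma \in \lL$ and $j < n$}.
\end{equation}

For a vertex $v$, let $h(\lL_v,x) = \sum_{\sigma \ni v} x^{\dim \sigma} (1-x)^{n - \dim \sigma}$. By results of Stanley \cite{Sta91} \cite[Section~III.6]{StaCCA}, the face ring of the simplicial poset $\lL_v$ is Cohen--Macaulay of dimension $n$, its Hilbert series is $h(\lL_v,x)/(1-x)^n$, and $h(\lL_v,x)$ has nonnegative coefficients. Since a $j$-cube has $2^j$ vertices, (\ref{eq:def}) yields Hetyei's identity (see \cite{Ad96})
\begin{equation} \label{eq:links}
\sum_v h(\lL_v,x) \ = \ (1-x)^n f\Big( \frac{2x}{1-x} \Big) \ = \ 2^n \sum_{k=0}^n \, (h_k + h_{k+1})\, x^k .
\end{equation}

\section{Inequalities for the cubical $h$-vector}
\label{sec:ineq}

This section proves that cubical $h$-vectors of Cohen--Macaulay complexes satisfy the following substitute for nonnegativity.

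\begin{definition} \label{def:adm}
A real vector $(h_0,h_1,\dots,h_{n+1})$ is called admissible if
\begin{itemize}
\item[{\rm (i)}] $h_0, h_1, h_n, h_{n+1} \ge 0$,
\item[{\rm (ii)}] $h_k + h_{k+1} \ge 0$ for $1 \le k \le n-1$,
\item[{\rm (iii)}] $\sum_{k=2}^n 2^{-k} h_k \ge 0$ and $\sum_{k=1}^{n-1} 2^k h_k \ge 0$.
\end{itemize}
\end{definition}

Note that the reverse of an admissible vector is admissible.

\begin{theorem} \label{thm:adm}
The cubical $h$-vector of every Cohen--Macaulay cubical complex is admissible.
\end{theorem}

We need two propositions, in both of which $\lL$ is a Cohen--Macaulay cubical complex of dimension $n \ge 2$. The first is an elementary count, for which we claim no novelty.

\begin{proposition} \label{prop:h2}
We have $h_2(\lL) \ge 0$.
\end{proposition}

\begin{proof}
Build $\lL$ one facet at a time, so that each facet after the first shares an $(n-1)$-dimensional face with an earlier one. The quantity $2f_1 - (n+1)f_0 + 2^n$ is zero for the first facet. Suppose that a later facet $\tau$ brings $s$ new vertices. These lie in the facet $\tau'$ of $\tau$ opposite to the shared face. They are incident to at least $(n-1)s/2$ edges of $\tau'$ and to $s$ further edges of $\tau$, all of which are new. Thus the quantity does not decrease, and the result follows from (\ref{eq:h12}).
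\end{proof}

The proof of the second uses generic maps between coefficient systems on the face poset. This is in the spirit of the work of Karu \cite{Ka06} and of Murai and Yanagawa \cite{MY14} on the $cd$-index.

\begin{proposition} \label{prop:geom}
We have $\sum_{k=1}^{n-1} 2^k h_k(\lL) \ge 0$.
\end{proposition}

\begin{proof}
Let $W$ and $W'$ be $\KK$-vector spaces of dimensions $2^n$ and $2^{n-1}$. For each vertex $v$ choose linear forms $\alpha_v$ on $W$ and $\alpha'_v$ on $W'$, so that any $2^n$ of the $\alpha_v$ and any $2^{n-1}$ of the $\alpha'_v$ are linearly independent. For $\tau \in \lL$ set
\[ U_\tau = \bigcap_{v \in \tau} \ker \alpha_v, \qquad U'_\tau = \bigcap_{v \in \tau} \ker \alpha'_v, \]
with $U_\varnothing = W$ and $U'_\varnothing = W'$. If $\dim \tau = j \ge 0$, then $\dim U_\tau = 2^n - 2^j$ and, provided that $j \le n-1$, $\dim U'_\tau = 2^{n-1} - 2^j$. These spaces grow as $\tau$ shrinks. Hence, for $X$ as in Section~\ref{sec:cm},
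\[ C(X;U) \ := \ \bigoplus_{\tau \in X} \tau \otimes U_\tau \]
is a subcomplex of $C(X) \otimes W$, and $E := \bigoplus_{\tau \in \lL} \tau \otimes U_\tau \otimes U'_\tau$ is a subcomplex of $C(\lL;U) \otimes W'$.

For every $\sigma \in \lL$, the quotient maps tensored with the forms $\alpha_v$ give an exact sequence of complexes
\[ 0 \to C(\lL_\sigma;U) \to C(\lL_\sigma) \otimes W \to \bigoplus_v C(\lL_\sigma \cap \lL_v) \to 0 . \]
The faces of a cube form a lattice, so every element of $\lL_\sigma \cap \lL_v$ contains exactly one minimal element $\tau$ of this set. Thus $C(\lL_\sigma \cap \lL_v)$ is the direct sum of the corresponding complexes $C(\lL_\tau)$. From (\ref{eq:cm}) and the long exact sequence we get $H_j(C(\lL_\sigma;U)) = 0$ for $j < n-1$.

In the same way, the forms $\alpha'_v$ give an exact sequence
\[ 0 \to E \to C(\lL;U) \otimes W' \to \bigoplus_v C(\lL_v;U) \to 0 , \]
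where surjectivity in degree $n$ holds because $U_\tau = 0$ for every facet $\tau$. Hence $H_j(E) = 0$ for $j < n-2$. Since $E$ vanishes in degrees larger than $n-2$, the dimension $\zeta(\lL)$ of its space of $(n-2)$-cycles is $(-1)^n$ times its Euler characteristic. By (\ref{eq:values}),
\begin{align*}
\zeta(\lL) &= (-1)^n \Big( -2^{2n-1} + \sum_{j=0}^n (-1)^j f_j \, (2^n - 2^j)(2^{n-1} - 2^j) \Big) \\
&= (-1)^n \big( 2^{2n-1} (f(-1) - 1) - 3 \cdot 2^{n-1} f(-2) + f(-4) \big) \\
&= 2^n + 3 \cdot 2^{n-1} \sum_{k=1}^{n-1} 2^k h_k(\lL).
\end{align*}
Apply the same construction, with the same linear forms, to the complex of faces of one facet of $\lL$. This produces a subcomplex of $E$ whose space of $(n-2)$-cycles has dimension $2^n$, by the formula just proved. Therefore $\zeta(\lL) \ge 2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
We have $h_0 = 1$, while $h_1 \ge 0$ by (\ref{eq:h12}) and $h_{n+1} \ge 0$ by (\ref{eq:values}) and the case $\sigma = \varnothing$ of (\ref{eq:cm}). The inequality $h_n \ge 0$ for Cohen--Macaulay cubical posets is \cite[Corollary~1.2]{Ath12}. Condition (ii) follows from (\ref{eq:links}). Condition (iii) is vacuous for $n \le 1$. For $n \ge 2$, its second inequality is Proposition~\ref{prop:geom}, and its first follows from Proposition~\ref{prop:h2} and the identity
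\[ 3 \sum_{k=2}^n 2^{-k} h_k \ = \ \frac{h_2}{2} + \sum_{k=2}^{n-1} 2^{-k} (h_k + h_{k+1}) + 2^{-n} h_n . \qedhere \]
\end{proof}

\section{The transformation of admissible vectors}
\label{sec:trans}

This section proves the following statement. Together with Theorem~\ref{thm:adm} and Equation~(\ref{eq:trans}), it implies Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:real}
For every admissible vector $(h_0,h_1,\dots,h_{n+1})$ with $h_0 > 0$, the polynomial $H(x) = \sum_{k=0}^{n+1} h_k \, p^B_{n,k}(x)$ is real-rooted and interlaced by $B_n(x)$.
\end{theorem}

We set $x = -y$ and $y = e^{2t}$, and regard a function of one of these variables also as a function of the other two. Let $D = d/dt = 2x \, d/dx$ and $\varphi = 1/(1-x)$. By (\ref{eq:series}),
\begin{align*}
b_m &:= \frac{B_m(x)}{(1-x)^{m+1}} = (D+1)^m \varphi, \\
P_{m,k} &:= \frac{p^B_{m,k}(x)}{(1-x)^{m+1}} = 2D (D-1)^{k-1} (D+1)^{m-k} \varphi \qquad (1 \le k \le m).
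\end{align*}
The function $e^t b_m$ is the $m$th derivative of $e^t \varphi = 1/(2 \cosh t)$ and tends to zero as $t \to \pm\infty$. Rolle's theorem and induction therefore give the classical fact that $B_m(-y)$ has $m$ simple positive roots $y_{m,0} < y_{m,1} < \cdots < y_{m,m-1}$, and that
\begin{equation} \label{eq:rolle}
y_{m+1,\ell} \ \in \ I_{m,\ell} := (y_{m,\ell-1}, y_{m,\ell}) \qquad (0 \le \ell \le m),
\end{equation}
where $y_{m,-1} = 0$ and $y_{m,m} = \infty$. The sign of $b_m$ for $y \in I_{m,\ell}$ is $(-1)^\ell$. By palindromicity, $y_{m,\ell} \, y_{m,m-1-\ell} = 1$. In particular, $y_{m,\ell} \le 1$ if and only if $2\ell \le m-1$.

Given $n \ge 3$ and $0 \le \ell \le n-1$, we define
\[ c_k = (-1)^{\ell+1} P_{n,k} \quad (1 \le k \le n), \qquad r = \frac{b_{n-2}}{b_{n-1}}, \]
all evaluated at $y = y_{n,\ell}$, and set $\delta_k = c_k - c_{k+1}$ for $1 \le k \le n-1$. We first describe the shape of the sequence $(c_k)$.

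\begin{proposition} \label{prop:shape}
For $n \ge 3$ and $y = y_{n,\ell}$:
\begin{itemize}
\item[{\rm (a)}] $c_1 - c_2 + \cdots + (-1)^{n-1} c_n = (-1)^\ell$.
\item[{\rm (b)}] $c_1 = 2 |b_{n-1}|$, \ $c_2 = (3-2r) c_1$, \ $c_n = y c_1$ \ and \ $c_{n-1} = (3+2r) c_n$.
\item[{\rm (c)}] The $c_k$ are positive and $c_k^2 > c_{k-1} c_{k+1}$ for $2 \le k \le n-1$. Moreover, $\delta_k^2 > \delta_{k-1} \delta_{k+1}$ for $2 \le k \le n-2$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the identities $\varphi = x\varphi + 1$ and $D(xg) = x(D+2)g$. Since $2D = (D+1) + (D-1)$, the sum $\sum_{k=1}^n (-1)^{k-1} P_{n,k}$ telescopes to
\[ (D+1)^n \varphi + (-1)^{n-1} (D-1)^n \varphi \ = \ b_n + (-1)^{n-1} x b_n - 1 . \]
This proves (a), because $b_n$ vanishes at $y_{n,\ell}$. Similarly,
\begin{align*}
P_{n,1} &= 2(b_n - b_{n-1}), & P_{n,2} &= 2(b_n - 3b_{n-1} + 2b_{n-2}), \\
P_{n,n} &= 2x(b_n + b_{n-1}), & P_{n,n-1} &= 2x(b_n + 3b_{n-1} + 2b_{n-2}).
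\end{align*}
Part (b) follows, since $(-1)^\ell b_{n-1} > 0$ at $y_{n,\ell}$ by (\ref{eq:rolle}).

For (c), let $1 \le k \le m$. The polynomial $p^B_{m,k}(x)$ has degree $m$ and no constant term, so $e^{t} P_{m,k}$ and $e^{-t} P_{m,k}$ tend to zero as $t \to \pm\infty$. Their derivatives are $e^t P_{m+1,k}$ and $e^{-t} P_{m+1,k+1}$. By Rolle's theorem and induction on $m$, the function $g = P_{m,k}$ is a nonzero constant multiple of $y (1+y)^{-m-1} \prod_{i=1}^{m-1} (y - z_i)$, with distinct $z_i > 0$. Hence
\[ \frac{Dg}{g} \ = \ 2 + \sum_{i=1}^{m-1} \frac{2y}{y - z_i} - (m+1) \frac{2y}{1+y} \]
has negative derivative wherever it is defined. As the zeros of $g$ are simple, we obtain the Laguerre type inequality $(Dg)^2 - g D^2 g > 0$ for all real $t$. For $2 \le k \le m-1$ we apply it to $g = P_{m-2,k-1}$ and find that
\begin{align*}
P_{m,k}^2 - P_{m,k-1} P_{m,k+1} &= ((D^2-1)g)^2 - \big( (D+1)^2 g \big) \big( (D-1)^2 g \big) \\
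&= 4 \big( (Dg)^2 - g D^2 g \big) \ > \ 0 .
\end{align*}
Since $P_{n,k} - P_{n,k+1} = 2P_{n-1,k}$, the cases $m = n$ and $m = n-1$ are the two inequalities in (c). Finally, $c_k \ge 0$ because $B_n(x)$ interlaces $p^B_{n,k}(x)$. Positivity then follows from (b) for $k \in \{1,n\}$ and from $c_k^2 > c_{k-1} c_{k+1}$ otherwise.
\end{proof}

We also need lower bounds at the two ends of the sequence. They will come from a differential inequality for the logarithmic derivative
\[ u_m \ := \ \frac{Db_m}{b_m} \ = \ \frac{b_{m+1}}{b_m} - 1. \]

\begin{lemma} \label{lem:riccati}
On $I_{m,\ell}$ we have $Du_m < 0$ and
\[ -Du_m \ \ge \ \frac{2}{1+y} \, (2\ell - u_m). \]
Moreover, $u_m < 0$ on $I_{m,0}$.
\end{lemma}

\begin{proof}
Write $u_m = L - R$, where
\[ L = \sum_{i=0}^{\ell-1} \frac{2y}{y - y_{m,i}}, \qquad R = \sum_{i=\ell}^{m-1} \frac{2y}{y_{m,i} - y} + (m+1) \frac{2y}{1+y} . \]
On $I_{m,\ell}$ we have $L \ge 2\ell$, $DL \le 0$ and $R > 0$. Each term $w = 2y/(y_{m,i} - y)$ of $R$ is positive and satisfies $Dw = (2+w)w \ge 2w$, while $w = 2y/(1+y)$ satisfies $Dw = 2w/(1+y)$. Thus $-Du_m \ge DR \ge 2R/(1+y) > 0$, and $R = L - u_m \ge 2\ell - u_m$. For $\ell = 0$ we have $u_m = -R < 0$.
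\end{proof}

\begin{proposition} \label{prop:bounds}
Let $n \ge 3$ and suppose that $y_{n,\ell} \le 1$. Then $c_1 \ge 1$. If $\ell \ge 1$, then also
\[ c_2 - c_1 \ge 2, \qquad c_n \ge 2^{3-n}, \qquad \delta_{n-1} \ge 2^{3-n}. \]
\end{proposition}

\begin{proof}
Suppose first that $\ell = 0$. Since $y_{n,0} \in I_{n-1,0} \subseteq I_{n-2,0}$, Lemma~\ref{lem:riccati} shows that $0 < b_{n-1} < b_{n-2}$ at this point. Thus $r > 1$ and $c_2 < c_1$. By log-concavity, $(c_k)$ is decreasing, so $c_1$ is at least the alternating sum of the $c_k$, which equals $1$.

Now let $\ell \ge 1$. For $n \le 4$ this forces $\ell = 1$. For $n = 3$ we have $y_{3,1} = 1$ and $(c_1,c_2,c_3) = (1,3,1)$. For $n = 4$ we use
\begin{gather*}
B_2(x) = 1 + 6x + x^2, \qquad B_3(x) = 1 + 23x + 23x^2 + x^3, \\
B_4(x) = 1 + 76x + 230x^2 + 76x^3 + x^4 .
\end{gather*}
The number $y_{4,1} = 0.3613\ldots$ is the smaller solution of $y + 1/y = 38 - 8\sqrt{19}$, and Proposition~\ref{prop:shape}~(b) shows that $c_1, c_2, c_3, c_4$ are within $0.01$ of $2.54$, $5.96$, $3.34$, $0.92$, respectively. The claims hold in both cases.

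Let $n \ge 5$. By Proposition~\ref{prop:shape}~(b), it suffices to prove that
\[ c_1 \ge 4, \qquad y_{n,\ell} \ge 2^{1-n}, \qquad -1/2 \le r \le 3/4 . \]

\smallskip
\emph{Step 1: $c_1 \ge 4$.} For $m \ge \ell$, the function $b_m$ tends to zero at both ends of $I_{m,\ell}$. Let $A_{m,\ell}$ be the maximum of $|b_m|$ on this interval. At the point where it is attained we have $u_m = 0$, and hence $b_{m+1} = b_m$. By (\ref{eq:rolle}) and the sign of $b_{m+1}$, this point lies in $I_{m+1,\ell}$. Thus $A_{m+1,\ell} \ge A_{m,\ell}$.

At $y = 1/9$ we have $b_4 = -2.78064$, so this point lies in $I_{4,1}$ and $A_{4,1} > 5/2$. For $\ell \ge 2$ we evaluate $b_{2\ell}$ at $y = 1 \in I_{2\ell,\ell}$. Its absolute value there is half the secant number $E_{2\ell}$, which counts alternating permutations of $2\ell$ letters. Hence $A_{2\ell,\ell} \ge E_4/2 = 5/2$. Since $n-1 \ge \max(4, 2\ell)$, we conclude that $A_{n-1,\ell} \ge 5/2$ in all cases.

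Let $t_0$ be the value of $t$ at which $A_{n-1,\ell}$ is attained and let $t_1 \le 0$ correspond to $y_{n,\ell}$. The function $s = -u_{n-1}$ is increasing on $I_{n-1,\ell}$, with $s(t_0) = 0$ and $s(t_1) = 1$. Hence $t_0 < t_1$, and Lemma~\ref{lem:riccati} gives $Ds \ge 2 + s$ on $[t_0,t_1]$. Therefore
\[ \log \frac{A_{n-1,\ell}}{c_1/2} \ = \ \int_{t_0}^{t_1} s \, dt \ \le \ \int_0^1 \frac{s \, ds}{2+s} \ = \ 1 - 2 \log \frac{3}{2} \ < \ \log \frac{5}{4} , \]
and $c_1 \ge (8/5) A_{n-1,\ell} \ge 4$.

\smallskip
\emph{Step 2: $y_{n,\ell} \ge 2^{1-n}$.} The first two elementary symmetric functions of the numbers $1/y_{n,i}$ are the coefficients of $x$ and $x^2$ in $B_n(x)$, namely
\[ e_1 = 3^n - n - 1, \qquad e_2 = 5^n - (n+1) 3^n + \binom{n+1}{2}. \]
The second largest of these numbers, $q = 1/y_{n,1}$, satisfies $q \le e_1/2$ and hence $e_2 \ge q (e_1 - q) \ge q e_1/2$. It is thus enough to check that $e_2 \le 2^{n-2} e_1$. For $n = 5, 6, 7$ this holds because $(e_1,e_2)$ equals $(237, 1682)$, $(722, 10543)$, $(2179, 60657)$, respectively. For $n \ge 8$ we have $(6/5)^n > 4$, so that
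\[ 2^{n-2} e_1 - e_2 \ = \ (6^n/4 - 5^n) + (n+1)(3^n - 2^{n-2} - n/2) \ > \ 0 . \]

\smallskip
\emph{Step 3: $-1/2 \le r \le 3/4$.} We may assume that $r \ne 0$. The function $v = 1 + u_{n-2}$ satisfies $b_{n-1} = v b_{n-2}$ and $b_n = (Dv + v^2) b_{n-2}$. At $y = y_{n,\ell}$ we therefore have $v = 1/r$ and $v^2 = -Du_{n-2}$. By (\ref{eq:rolle}), this point lies in $I_{n-2,\ell}$ if $v > 0$ and in $I_{n-2,\ell-1}$ if $v < 0$. With $\lambda = 2/(1 + y_{n,\ell})$, Lemma~\ref{lem:riccati} gives
\[ v^2 \ \ge \ \begin{cases} \lambda \, (2\ell + 1 - v), & \text{if $v > 0$,} \\ \lambda \, (2\ell - 1 + |v|), & \text{if $v < 0$.} \end{cases} \]
Here $\lambda \ge 1$, and $\lambda \ge 4/3$ when $\ell = 1$, since $y_{n,1} < y_{4,1} < 1/2$. If $0 < v < 4/3$, the right-hand side exceeds $20/9 > v^2$. If $-2 < v < 0$, it exceeds $2|v| > v^2$. Hence $v \ge 4/3$ or $v \le -2$, as required.
\end{proof}

The last ingredient is a form of summation by parts.

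\begin{lemma} \label{lem:parts}
Let $(a_1,\dots,a_n)$ be a unimodal sequence with $a_n \ge 0$ and
\[ 0 \ \le \ a_1 - a_2 + \cdots + (-1)^{n-1} a_n \ \le \ a_1 . \]
Then $\sum_{k=1}^n a_k h_k \ge 0$ for every admissible vector $(h_0,h_1,\dots,h_{n+1})$.
\end{lemma}

\begin{proof}
For $0 \le k \le n$, let $d_k = \sum_{j=k+1}^n (-1)^{j-k-1} a_j$. Then $d_n = 0$ and $a_k = d_{k-1} + d_k$, so that
\[ \sum_{k=1}^n a_k h_k \ = \ d_0 h_1 + \sum_{k=1}^{n-1} d_k (h_k + h_{k+1}). \]
Since $d_{k+1} - d_{k-1} = a_{k+1} - a_k$, both $(d_0,d_2,\dots)$ and $(d_1,d_3,\dots)$ are unimodal. Their first and last terms are among $d_0$, $d_1 = a_1 - d_0$, $d_{n-1} = a_n$ and $d_n$, which are nonnegative by assumption. Hence all $d_k$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We claim that, for every admissible vector,
\begin{equation} \label{eq:sign}
(-1)^{\ell+1} H(-y_{n,\ell}) \ \ge \ 0 \qquad (0 \le \ell \le n-1).
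\end{equation}
For $n \le 2$ admissible vectors are nonnegative, and the claim follows from Proposition~\ref{prop:known}. Let $n \ge 3$. Reversing the vector replaces $H(x)$ by $x^{n+1} H(1/x)$ and interchanges the inequalities (\ref{eq:sign}) for $\ell$ and $n-1-\ell$. We may thus assume that $y_{n,\ell} \le 1$. Since $p^B_{n,0}(x)$ and $p^B_{n,n+1}(x)$ vanish at $-y_{n,\ell}$, we have to show that $\sum_{k=1}^n c_k h_k \ge 0$.

If $\ell$ is even, then $(c_k)$ is positive and unimodal with alternating sum $1 \le c_1$, by Propositions~\ref{prop:shape} and~\ref{prop:bounds}, and Lemma~\ref{lem:parts} applies.

If $\ell$ is odd, set $a_1 = c_1$ and $a_k = c_k - 2^{3-k}$ for $2 \le k \le n$. Then
\[ \sum_{k=1}^n c_k h_k \ = \ \sum_{k=1}^n a_k h_k + 8 \sum_{k=2}^n 2^{-k} h_k , \]
so by condition (iii) it suffices to check that $(a_k)$ satisfies the assumptions of Lemma~\ref{lem:parts}. Its alternating sum is $-1 + \sum_{k=2}^n (-1)^k 2^{3-k}$, which lies in $[0,1]$. Proposition~\ref{prop:bounds} gives $1 \le a_1 \le a_2$ and $a_n \ge 0$. For $2 \le k \le n-1$, we have $a_k \ge a_{k+1}$ if and only if $2^k \delta_k \ge 4$, and this holds for $k = n-1$ by the same proposition. Suppose that it holds for some $k$. Then $\delta_k > 0$, and log-concavity of $(c_j)$ gives $\delta_j > 0$ for all $j \ge k$. By Proposition~\ref{prop:shape}~(c), the positive sequence $(2^j \delta_j)_{k \le j \le n-1}$ is log-concave. Its two end terms are at least $4$, and hence so are all its terms. This shows that $(a_k)$ is unimodal and proves (\ref{eq:sign}).

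Now consider the partial fraction expansion
\[ \frac{H(x)}{x B_n(x)} \ = \ h_{n+1} + \frac{h_0}{x} + \sum_{\ell=0}^{n-1} \frac{\gamma_\ell}{x + y_{n,\ell}}, \qquad \gamma_\ell = \frac{H(-y_{n,\ell})}{-y_{n,\ell} \, B'_n(-y_{n,\ell})} . \]
The sign of $B'_n(-y_{n,\ell})$ is $(-1)^\ell$, so $\gamma_\ell \ge 0$ by (\ref{eq:sign}). If $h_{n+1}$ and all $\gamma_\ell$ are positive, then the right-hand side has a zero between any two consecutive poles and one more to the left of all poles. These are $n+1$ roots of $H(x)$, located as required. The general case follows by continuity of the roots, the smallest of which tends to $-\infty$ as $h_{n+1} \to 0$.
\end{proof}

\section{Complexes with no self-crossing}
\label{sec:adin}

This section proves Theorem~\ref{thm:adin}. We equip the direct sum of the face rings of the posets $\lL_v$ with a differential which computes the cohomology of $\lL$. We then divide by linear forms, following Stanley's method for simplicial complexes \cite[Chapter~II]{StaCCA}.

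Let $\lL$ be an $n$-dimensional cubical complex with no self-crossing, Cohen--Macaulay over an infinite field $\KK$ of characteristic two. We refer to the equivalence classes of edges as \emph{colors}, and denote by $\col(\sigma)$ the set of colors of the edges of a nonempty face $\sigma$. By assumption, these colors are in bijection with the coordinate directions of the cube $\sigma$. Let $S$ be the polynomial ring over $\KK$ with one variable $x_c$ for each color $c$. We write $\supp(m)$ for the set of colors occurring in a monomial $m$, and set $x_\sigma = \prod_{c \in \col(\sigma)} x_c$.

Let $M$ be the vector space with basis the triples $(v,\sigma,m)$, where $v$ is a vertex of $\sigma \in \lL$ and $m$ is a monomial with $\supp(m) = \col(\sigma)$. We grade $M$ by the degree of $m$. For a monomial $\mu$ and $J \subseteq \supp(\mu)$, define a linear operator on $M$ by
\[ T_{\mu,J} (v,\sigma,m) \ = \ \sum_\tau \, (v^J_\tau, \tau, \mu m). \]
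The sum ranges over all faces $\tau \supseteq \sigma$ with $\col(\tau) = \supp(\mu m)$, and $v^J_\tau$ is the vertex of $\tau$ which differs from $v$ exactly in the directions in $J$. For $\sigma \subseteq \tau$, each set of colors between $\col(\sigma)$ and $\col(\tau)$ belongs to exactly one face between $\sigma$ and $\tau$. Hence
\begin{equation} \label{eq:compose}
T_{\mu,J} \, T_{\mu',J'} \ = \ T_{\mu\mu', \, J \triangle J'},
\end{equation}
where $\triangle$ denotes symmetric difference. In particular, these operators commute. We make $M$ an $S$-module by letting $\mu$ act as $T_{\mu,\varnothing}$, and set
\[ d \ = \ \sum_c \, (T_{x_c,\varnothing} + T_{x_c,\{c\}}). \]
This map is $S$-linear of degree one, and $d^2 = 0$ by (\ref{eq:compose}), since $\KK$ has characteristic two.

\begin{proposition} \label{prop:M}
With this notation:
\begin{itemize}
\item[{\rm (a)}] $M$ is a finitely generated Cohen--Macaulay $S$-module of dimension $n$, with Hilbert series $2^n (1-x)^{-n} \sum_{k=0}^n (h_k + h_{k+1}) x^k$.
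\item[{\rm (b)}] $H^j(M,d) \cong H^j(\lL;\KK)$ for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
The module $M$ is generated by the triples $(v,\sigma,x_\sigma)$. It is the direct sum of the submodules $M_v$ spanned by the triples with first entry $v$. The face ring $A_v$ of $\lL_v$ has generators $z_\sigma$, for $\sigma \in \lL_v$, with $z_v = 1$. It has a basis consisting of the products $z_{\sigma_1} \cdots z_{\sigma_p}$ with $v \subsetneq \sigma_1 \subseteq \cdots \subseteq \sigma_p$ and $p \ge 0$ \cite{Sta91}. Sending such a product to $(v, \sigma_p, x_{\sigma_1} \cdots x_{\sigma_p})$, and $1$ to $(v,v,1)$, identifies $A_v$ with $M_v$ as a graded vector space.

Under this identification, $x_c$ acts as multiplication by the sum of the $z_e$ over the edges $e \ni v$ of color $c$. Indeed, for $\tau \in \lL_v$ consider the ring homomorphism $A_v \to \KK[x_c : c \in \col(\tau)]$ which sends $z_\sigma$ to $x_\sigma$ if $\sigma \subseteq \tau$, and to zero otherwise. These maps are jointly injective. Either of the two operations takes $(v,\sigma,m)$ to an element whose image is $x_c m$ if $\sigma \subseteq \tau$ and $c \in \col(\tau)$, and is zero otherwise. Thus $M_v$ is the Cohen--Macaulay ring $A_v$, viewed as a finite $S$-algebra, and (a) follows from (\ref{eq:links}).

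For (b), set $[\sigma] = \sum_{v \in \sigma} (v,\sigma,x_\sigma)$ for each nonempty face $\sigma$. The colors in $\col(\sigma)$ contribute zero to $d[\sigma]$, and the other colors contribute the sum of $[\tau]$ over all faces $\tau$ covering $\sigma$. Thus the elements $[\sigma]$ span a copy of the cellular cochain complex of $\lL$. Filter this subcomplex and $M$ by the conditions $\dim \sigma \ge p$. The associated graded complex of $M$ is a direct sum over the nonempty faces. The summand of a $p$-dimensional face $\sigma$ is the tensor product of $p$ copies of the complex
\[ \KK^2 \to \KK^2 \to \KK^2 \to \cdots \]
which starts in degree one and in which every map is $(a,b) \mapsto (a+b,a+b)$. By the K\"unneth formula, the cohomology of this summand is one-dimensional and spanned by $[\sigma]$. Since the filtration is finite, the inclusion of the cellular cochain complex in $M$ induces an isomorphism in cohomology.
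\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adin}]
Since $h_0, h_1, h_{n+1} \ge 0$, we may assume that $n \ge 2$. By Proposition~\ref{prop:M}~(a), there is an $M$-regular sequence $\theta_1,\dots,\theta_n$ of linear forms in $S$. The differential $d$ descends to $N_i = M/(\theta_1,\dots,\theta_i)M$, and multiplication by $\theta_i$ is an injective chain map of degree one on $N_{i-1}$, with cokernel $N_i$. This gives exact sequences
\[ H^{j-1}(N_{i-1}) \to H^j(N_{i-1}) \to H^j(N_i) \to H^j(N_{i-1}) \to H^{j+1}(N_{i-1}). \]
By Proposition~\ref{prop:M}~(b), $H^0(N_0) \cong \KK$ and $H^j(N_0) = 0$ for $0 < j < n$. Induction on $i$ shows that $\dim H^0(N_i) = 2^i$ and $H^j(N_i) = 0$ for $0 < j < n$.

The degree $k$ component of $N_n$ has dimension $2^n (h_k + h_{k+1})$. Let $\rho_k$ be the rank of $d$ on this component. We have shown that
\[ \rho_0 = 2^n (h_0 + h_1) - 2^n = 2^n h_1, \qquad \rho_{k-1} + \rho_k = 2^n (h_k + h_{k+1}) \quad (0 < k < n). \]
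Hence $2^n h_{k+1} = \rho_k \ge 0$ for $0 \le k \le n-1$.
\end{proof}

\section{Closing remarks}
\label{sec:rem}

\textbf{a}. Condition (iii) cannot be omitted from Theorem~\ref{thm:real}. For $n = 3$ and $N > 0$, the vector $(1,N,-N,N,0)$ satisfies (i) and (ii). The corresponding polynomial is $B_3(x) + 4Nx \, (7 + 10x + 7x^2)$, which has nonreal roots when $N$ is large.

\smallskip
\textbf{b}. We have not settled Adin's question in general. Condition (i) and Proposition~\ref{prop:h2} answer it for $n \le 3$, so the first case left open is that of $h_3$ in dimension four. The differential of Section~\ref{sec:adin} can be described without colors, but the construction of the linear forms $\theta_i$ depends on them. Is there a substitute for these forms when hyperplanes cross themselves?

\smallskip
\textbf{c}. Theorem~\ref{thm:main} says, equivalently, that the face poset of a Cohen--Macaulay cubical complex has a real-rooted chain polynomial. In the simplicial case, the same is known for all rank-selected subposets \cite{ADK24}. Does Theorem~\ref{thm:main} extend to rank-selected subposets, or to the Cohen--Macaulay members of the class of $r$-cubical posets studied in \cite{BS24}?

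\begin{thebibliography}{99}

\bibitem{Ad96} R.M.~Adin, \emph{A new cubical $h$-vector}, Discrete Math. {\bf 157} (1996), 3--14.

\bibitem{Ath12} C.A.~Athanasiadis, \emph{On the M\"obius function of a lower Eulerian Cohen--Macaulay poset}, J. Algebraic Combin. {\bf 35} (2012), 373--388.

\bibitem{Ath21} C.A.~Athanasiadis, \emph{Face numbers of barycentric subdivisions of cubical complexes}, Israel J. Math. {\bf 246} (2021), 423--439.

\bibitem{ADK24} C.A.~Athanasiadis, T.~Douvropoulos and K.~Kalampogia-Evangelinou, \emph{Two classes of posets with real-rooted chain polynomials}, Electron. J. Combin. {\bf 31} (2024), Paper 4.16.

\bibitem{AK23} C.A.~Athanasiadis and K.~Kalampogia-Evangelinou, \emph{Chain enumeration, partition lattices and polynomials with only real roots}, Comb. Theory {\bf 3} (2023), Paper 12.

\bibitem{BS24} P.~Br\"and\'en and L.~Saud Maia Leite, \emph{Totally nonnegative matrices, chain enumeration and zeros of polynomials}, arXiv:2412.06595.

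\bibitem{BW08} F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z. {\bf 259} (2008), 849--865.

\bibitem{FFP26} T.~Faustini, L.~Ferroni and L.~Piazza, \emph{Stellahedral geometry of partially ordered sets}, arXiv:2609.22078.

\bibitem{HS21} M.~Hlavacek and L.~Solus, \emph{Subdivisions of shellable complexes}, arXiv:2003.07328.

\bibitem{Ka06} K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. {\bf 142} (2006), 701--718.

\bibitem{MY14} S.~Murai and K.~Yanagawa, \emph{Squarefree $P$-modules and the $cd$-index}, Adv. Math. {\bf 265} (2014), 241--279.

\bibitem{Sta91} R.P.~Stanley, \emph{$f$-vectors and $h$-vectors of simplicial posets}, J. Pure Appl. Algebra {\bf 71} (1991), 319--331.

\bibitem{StaCCA} R.P.~Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
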